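\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\title{A short proof of the Noel-Reed-Wu Theorem\\ for signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Qian proved that a signed graph $\Sigma$ with at most $\chi^*(\Sigma)+1$ vertices is zero-free chromatic-choosable, where $\chi^*(\Sigma)$ is its zero-free chromatic number. Their result contains the Noel-Reed-Wu Theorem, formerly Ohba's conjecture. We give a short proof whose only external tool is Hall's Theorem. The assumption on the list sizes is relaxed to three inequalities, and we show that some vertices can always be colored so that the inequalities hold for the rest. In particular, this gives a short proof of the Noel-Reed-Wu Theorem itself.
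\end{abstract}

\section{Introduction}

The list chromatic number of a graph $G$ is never smaller than its chromatic number $\chi(G)$, and $G$ is \emph{chromatic-choosable} when the two agree. Ohba \cite{Ohba} conjectured that they agree whenever $G$ has few vertices compared with $\chi(G)$. Noel, Reed and Wu confirmed the conjecture.

\begin{thm}[\cite{NRW}]\label{NRWthm}
Every graph $G$ with at most $2\chi(G)+1$ vertices is chromatic-choosable.
\end{thm}

This paper concerns the extension of Theorem \ref{NRWthm} to signed graphs. We first recall the terminology.

A \emph{signed graph} $\Sigma$ is a finite loopless graph in which each edge $e$ carries a sign $\sigma(e)\in\{+1,-1\}$. Two vertices may be joined by both a positive and a negative edge. All \emph{colors} are nonzero integers. Following Zaslavsky \cite{Zaslavsky}, a coloring $f$ of the vertices is \emph{proper} if $f(u)\ne\sigma(e)f(v)$ for every edge $e$ with ends $u$ and $v$. The \emph{zero-free chromatic number} $\chi^*(\Sigma)$ is the least even number $2k$ for which there is a proper coloring with colors from $\{\pm1,\ldots,\pm k\}$.

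A \emph{list assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors, and an \emph{$L$-coloring} is a proper coloring that takes the color of each vertex from its list. The \emph{zero-free list chromatic number} $\chi_l^*(\Sigma)$ is the least even number $2k$ such that an $L$-coloring exists whenever all lists have at least $2k$ colors. Taking every list to be $\{\pm1,\ldots,\pm k\}$ shows that $\chi_l^*(\Sigma)\ge\chi^*(\Sigma)$. If equality holds, $\Sigma$ is \emph{zero-free chromatic-choosable}. Our aim is a short proof of the following theorem of Wang and Qian.

\begin{thm}[\cite{WQ}]\label{main}
Every signed graph $\Sigma$ with at most $\chi^*(\Sigma)+1$ vertices is zero-free chromatic-choosable.
\end{thm}

The proof in \cite{WQ} adapts the one in \cite{NRW}. Both allow certain ``frequent'' colors to be used outside the lists, build such a coloring in three greedy phases, and repair it by a matching argument. They then pass to a maximal list assignment and bound the number of frequent colors from both sides. We need none of these steps, and we do not assume Theorem \ref{NRWthm}. Instead we prove a stronger statement by direct induction.

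As in \cite{WQ}, the \emph{complete expansion} of a graph $G$ is the signed graph on $V(G)$ with a positive edge for each edge of $G$ and a negative edge for each pair of vertices. Suppose that $G$ is complete $k$-partite, with $k$ nonempty parts. We also call these the \emph{parts} of the expansion, and a vertex that forms a part by itself is a \emph{singleton}. A coloring of the expansion is proper exactly when any two vertices whose colors have the same absolute value lie in the same part and have the same color.

For a set $F$ of positive integers, put $F^{\pm}=F\cup(-F)$. For a list assignment $L$ and a vertex set $X$, put
\[
C(X)=\{\,|\alpha| : \alpha\in L(v)\text{ for some }v\in X\,\},
\]
and write $C(v)$ for $C(\{v\})$. The stronger statement is as follows.

\begin{thm}\label{strong}
Let $\Sigma$ be the complete expansion of a complete $k$-partite graph on $n$ vertices. Let $S$ be the set of singletons and let $b=k-|S|$ be the number of nonsingleton parts. Suppose that a list assignment $L$ satisfies the following conditions.
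\begin{itemize}
\item[\textup{(a)}] $|L(v)|\ge n-1$ for every vertex $v$.
\item[\textup{(b)}] For every subset $R$ of a part with $|R|\ge2$,
\[
\sum_{v\in R}|L(v)|\ge 2(n-1)+2k(|R|-2),
\]
and the inequality is strict if no part of $\Sigma$ has more than two vertices.
\item[\textup{(c)}] $|C(X)|\ge b+|X\cap S|$ for every nonempty vertex set $X$.
\end{itemize}
Then $\Sigma$ has an $L$-coloring.
\end{thm}

Condition (c) is Hall's condition for the singletons, with one spare absolute value for each nonsingleton part. The reduction to complete expansions in the next proof is the one used in \cite{WQ}.

\begin{cor}\label{reduction}
Theorem \ref{strong} implies Theorems \ref{main} and \ref{NRWthm}.
\end{cor}

\begin{proof}
Let $\Sigma$ have $n\le2k+1$ vertices, where $2k=\chi^*(\Sigma)$, and let all lists of $L$ have at least $2k$ colors. Fix a proper coloring $f$ with colors from $\{\pm1,\ldots,\pm k\}$. \emph{Switching} at a vertex $v$ reverses the signs of the edges at $v$. If at the same time we negate $f(v)$ and every color of $L(v)$, then $f$ stays proper and the existence of an $L$-coloring is unaffected. So we may assume that $f$ takes values in $\{1,\ldots,k\}$. Its $k$ classes are nonempty by the minimality of $k$, and every edge inside a class is negative. After adding edges, we may therefore assume that $\Sigma$ is the complete expansion of a complete $k$-partite graph.

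Now (a) holds as $2k\ge n-1$. The sum in (b) is at least $4k+2k(|R|-2)$, and $4k\ge2(n-1)$. This inequality is strict if no part has more than two vertices, since then $n\le 2k$. Finally, (c) holds because $|C(X)|\ge k=b+|S|$. Theorem \ref{main} follows.

For Theorem \ref{NRWthm}, let $\chi(G)=k$ and $|V(G)|\le2k+1$, and give each vertex a list $L(v)$ of $k$ positive integers. We may assume that $G$ is complete $k$-partite. By what we have just shown, its complete expansion can be colored from the lists $L(v)^{\pm}$. The absolute values of the colors form an $L$-coloring of $G$.
\end{proof}

The closest precedent for Theorem \ref{strong} is an inductive lemma of Kozik, Micek and Zhu \cite{KMZ} on unsigned graphs whose parts have at most three vertices; a variant appears in \cite{ZZ}. Up to the factor $2$ that accounts for signs, (b) extends their inequalities for pairs and triples to parts of any size. They ask the $i$th singleton to have at least $b+i$ colors, and (c) is a Hall-type relaxation of this requirement. The main new point is that the sets which could cause (c) to fail use at most $k$ absolute values between them. This lets us choose the next color, whatever the sizes of the parts.

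Several other ingredients are known. Lemma \ref{pot} is the argument of Kierstead \cite{Kierstead} and of Reed and Sudakov \cite{RS} for bounding the total number of colors, and Lemma \ref{common} has counterparts in \cite{NRW,WQ}. Comparing the size of a color class with the number of lists in a part that contain the color is an idea from the greedy procedure in \cite{NRW}. The proof of Lemma \ref{small} is the standard argument on unions of tight sets in matching theory \cite{LP}.

\section{Proof of Theorem \ref{strong}}

We use Hall's Theorem \cite{Hall}: a finite family of finite sets has distinct representatives if, for every $j$, any $j$ of its members have at least $j$ elements in their union.

Assume that Theorem \ref{strong} fails. Choose a counterexample $(\Sigma,L)$ with $n$ as small as possible, and write $V=V(\Sigma)$. Clearly $n\ge1$.

For a color $\alpha$ and a part $P$, let
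\[
P_\alpha=\{v\in P:\alpha\in L(v)\},
\]
and let $L_\alpha$ be obtained from $L$ by deleting $\alpha$ and $-\alpha$ from every list. Any $L_\alpha$-coloring of $\Sigma-P_\alpha$ extends to an $L$-coloring of $\Sigma$, by giving the color $\alpha$ to all of $P_\alpha$. Hence, by the minimality of $n$,
\begin{equation}\label{min}
\text{if $P_\alpha\ne\emptyset$, then $(\Sigma-P_\alpha,L_\alpha)$ violates one of (a)--(c).}
\end{equation}
We shall find $\alpha$ and $P$ that contradict (\ref{min}).

\subsection{Properties of a minimal counterexample}

\begin{lem}\label{pot}
$|C(V)|\le n-1$.
\end{lem}

\begin{proof}
The sets $C(v)$ have no distinct representatives, since these would give an $L$-coloring. By Hall's Theorem there is a set $Y\subseteq V$ with $|C(Y)|<|Y|$. Take $Y$ maximal, and suppose that $Y\ne V$.

Passing from $\Sigma$ to $\Sigma[Y]$ decreases $n$ and does not increase $k$, so (a) and (b) hold for $\Sigma[Y]$, with strict inequality. Each new singleton comes from a part that is no longer counted by $b$, so (c) holds as well. Thus $\Sigma[Y]$ can be colored from its lists. For every nonempty $Z\subseteq V\setminus Y$, the maximality of $Y$ gives
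\[
|C(Z)\setminus C(Y)|=|C(Y\cup Z)|-|C(Y)|>|Z|.
\]
By Hall's Theorem, the vertices outside $Y$ can receive colors from their lists whose absolute values are distinct and lie outside $C(Y)$. This completes an $L$-coloring of $\Sigma$, a contradiction.
\end{proof}

\begin{lem}\label{common}
No color belongs to all the lists of a nonsingleton part.
\end{lem}

\begin{proof}
Suppose that $P_\alpha=P$ and $|P|\ge2$, and pass to $(\Sigma-P,L_\alpha)$. The left sides of (a), (b) and (c) drop by at most $2$, $2|R|$ and $1$, respectively. The right sides drop by $|P|$, $2|P|+2(|R|-2)$ and $1$. So all three inequalities are preserved. If $|P|\ge3$, then (b) becomes strict. If $|P|=2$ and no part of $\Sigma-P$ has more than two vertices, then (b) was strict already and remains so. This contradicts (\ref{min}).
\end{proof}

\begin{cor}\label{three}
Some part has at least three vertices. Consequently $n\ge|S|+2b+1$ and $k<n-1$.
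\end{cor}

\begin{proof}
By (c) and Lemma \ref{pot} we have $k\le|C(V)|<n$, so there is a nonsingleton part $P$. If $|P|=2$, then its two lists are disjoint by Lemma \ref{common}, and their sizes add up to at most $2|C(V)|\le2(n-1)$. So (b) is not strict for $R=P$, and some other part has at least three vertices.
\end{proof}

\subsection{Critical sets and the choice of a color}

\begin{defi}
A nonempty set $X\subseteq V$ is \emph{tight} if $|C(X)|=b+|X\cap S|$. It is \emph{critical} if it is tight and $2|X\cap S|>|S|$. Let $F$ be the union of the sets $C(X)$ over all critical $X$, with $F=\emptyset$ if there is no critical set.
\end{defi}

\begin{lem}\label{small}
$|F|\le k$.
\end{lem}

\begin{proof}
Any two critical sets $X$ and $Y$ share a singleton, so (c) applies to $X\cap Y$. As $C(X\cap Y)\subseteq C(X)\cap C(Y)$, we obtain
\[
|C(X\cup Y)|\le|C(X)|+|C(Y)|-|C(X\cap Y)|\le b+|(X\cup Y)\cap S|.
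\]
Thus $X\cup Y$ is critical. If critical sets exist, their union $X_0$ is therefore critical, and $|F|=|C(X_0)|\le b+|S|=k$.
\end{proof}

\begin{lem}\label{choice}
There are a color $\alpha$ and a part $P$ with $|P_\alpha|\ge2$ such that
\begin{itemize}
\item[\textup{(i)}] $|Q_\alpha|\le|P_\alpha|$ and $|Q_{-\alpha}|\le|P_\alpha|$ for every part $Q$, and
\item[\textup{(ii)}] either $\alpha\notin F^{\pm}$, or $P\setminus P_\alpha$ consists of a single vertex $u$ and $C(u)\not\subseteq F$.
\end{itemize}
\end{lem}

\begin{proof}
If some color outside $F^{\pm}$ belongs to two lists of one part, choose $\alpha\notin F^{\pm}$ and $P$ so that $|P_\alpha|$ is maximum. Then (i) and (ii) hold.

Otherwise, let $P$ be a largest part, so that $p=|P|\ge3$ by Corollary \ref{three}. By Lemma \ref{pot}, at most $2(n-1-|F|)$ colors outside $F^{\pm}$ occur in the lists, and each of them occurs in at most one list of $P$. Hence (b) and Lemma \ref{small} give
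\[
\sum_{\alpha\in F^{\pm}}|P_\alpha|\ \ge\ 2k(p-2)+2|F|\ \ge\ 2|F|(p-1).
\]
The middle term is positive, so $F\ne\emptyset$. The sum has $2|F|$ terms, each at most $p-1$ by Lemma \ref{common}. Thus every color of $F^{\pm}$ is missing from exactly one list of $P$.

Let $R$ be the nonempty set of vertices of $P$ whose lists miss some color of $F^{\pm}$. If all their lists were contained in $F^{\pm}$, then
\[
\sum_{v\in R}|L(v)|=2|F|(|R|-1)\le2k(|R|-1).
\]
Since $k<n-1$, this contradicts (a) when $|R|=1$ and (b) when $|R|\ge2$. So some $u\in R$ has $C(u)\not\subseteq F$. Choose $\alpha\in F^{\pm}\setminus L(u)$. Then $P_\alpha=P\setminus\{u\}$, which gives $|P_\alpha|=p-1\ge2$ and (ii). By Lemma \ref{common} and the choice of $P$, no color belongs to more than $p-1$ lists of any part, which gives (i).
\end{proof}

\subsection{The inductive step}

Take $\alpha$ and $P$ from Lemma \ref{choice} and put $K=P_\alpha$. By Lemma \ref{common} we have $K\ne P$, so $\Sigma-K$ has $k$ parts and $n-|K|$ vertices. We verify the three conditions for $(\Sigma-K,L_\alpha)$.

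\medskip
\noindent\emph{Condition} (a). Each list loses at most two colors, and $|K|\ge2$.

\medskip
\noindent\emph{Condition} (b). The left side drops by at most $2|K|$, by (i), and the right side drops by exactly $2|K|$. Suppose that no part of $\Sigma-K$ has more than two vertices. Then $R$ is a two-vertex part of $\Sigma-K$. Either $R=P\setminus K$, and neither of its lists contains $\alpha$, or $R$ is a part of $\Sigma$, and its lists are disjoint by Lemma \ref{common}. In both cases the left side drops by at most $2<2|K|$, so the inequality becomes strict.

\medskip
\noindent\emph{Condition} (c). Suppose that it fails for a nonempty set $X\subseteq V\setminus K$. Below, $C$, $S$ and $b$ still refer to $(\Sigma,L)$. The left side of (c) drops by one if $\alpha\in C(X)^{\pm}$, and is otherwise unchanged. The right side drops by one if $P\setminus K$ is a single vertex outside $X$, and is otherwise unchanged. Hence $X$ is tight, $\alpha\in C(X)^{\pm}$, and one of the following two cases occurs.

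\smallskip
\noindent\emph{Case} 1. $|P\setminus K|\ge2$. Then $|P|\ge4$, so $n\ge|S|+2b+2$. By (a),
\[
2|C(X)|\ge n-1\ge|S|+2b+1.
\]

\noindent\emph{Case} 2. $P\setminus K=\{u\}$ with $u\in X$. Then $C(X)^{\pm}$ contains both $L(u)$ and the color $\alpha\notin L(u)$. By (a) and Corollary \ref{three},
\[
2|C(X)|\ge n\ge|S|+2b+1.
\]

As $|C(X)|=b+|X\cap S|$, both cases give $2|X\cap S|>|S|$. So $X$ is critical and $C(X)\subseteq F$. In particular $\alpha\in F^{\pm}$, and (ii) shows that we are in Case 2 with $C(u)\not\subseteq F$. But $u\in X$ gives $C(u)\subseteq C(X)\subseteq F$, a contradiction.

\medskip
Thus $(\Sigma-K,L_\alpha)$ satisfies (a)--(c), contrary to (\ref{min}). This proves Theorem \ref{strong}, and with it Theorems \ref{main} and \ref{NRWthm}. \qed

\section{Discussion}

The requirement of strict inequality in (b) cannot be dropped. Take two parts $\{u,v\}$ and $\{x\}$ with
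\[
L(u)=\{\pm1\},\qquad L(v)=\{\pm2\},\qquad L(x)=\{\pm1,\pm2\}.
\]
Then (a) and (c) hold and the inequality in (b) holds with equality, but there is no $L$-coloring.

Applied to lists of the form $L(v)^{\pm}$, Theorem \ref{strong} gives the following strengthening of Theorem \ref{NRWthm} for ordinary graphs.

\begin{cor}
Let $G$ be a complete $k$-partite graph on $n$ vertices, with set of singletons $S$ and with $b$ nonsingleton parts. Suppose that
\begin{itemize}
\item[\textup{(a)}] $2|L(v)|\ge n-1$ for every vertex $v$;
\item[\textup{(b)}] $\sum_{v\in R}|L(v)|\ge n-1+k(|R|-2)$ for every subset $R$ of a part with $|R|\ge2$, strictly if no part has more than two vertices;
\item[\textup{(c)}] $|\bigcup_{v\in X}L(v)|\ge b+|X\cap S|$ for every nonempty vertex set $X$.
\end{itemize}
Then $G$ has an $L$-coloring.
\end{cor}

Our proof uses Hall's Theorem and selects each color with all the lists in view. It therefore does not apply to the on-line version of Ohba's conjecture studied in \cite{KMZ}. Wang and Qian \cite{WQ} also conjectured an analogue of Theorem \ref{main} in which $0$ is allowed as a color. That conjecture is not addressed here.

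\end{document}
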